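\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\title{Bootstrap percolation on Hamming graphs with base cliques of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study random $r$-neighbour bootstrap percolation on the Hamming graph $\square_{i=1}^nK_k$ as $n\to\infty$, with no restriction on $k=k(n)\ge2$. For $r=2$ we determine the percolation probability, for every initial density, up to an additive error $o(1)$. This gives the first two terms of the critical probability $p_c$ uniformly in $k$, and a Gumbel law in the critical window. Previously $p_c$ was known up to a constant factor for $k\le 2^{\sqrt n}$ (Kang, Missethan and Schmid) and to second order for fixed $k$ (Chen and Yang). For every fixed $r$ we also show that $-\log_k p_c=\Theta(n^{1/2^{r-1}})$, with constants independent of $k$. This proves a conjecture of Kang, Missethan and Schmid, of which only the case $k=2$ was known.
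\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Motivation}
In $r$-neighbour bootstrap percolation on a graph $G$, a set $A$ of vertices is infected at the start, and a healthy vertex becomes permanently infected as soon as $r$ of its neighbours are infected. The process goes back to Chalupa, Leath and Reich \cite{CLR}. We write $[A]$ for the set of vertices that are ever infected. In the random process the initial set is $A_p$, which contains each vertex independently with probability $p$, and $G$ \emph{percolates} if $[A_p]=V(G)$. The \emph{critical probability} $p_c(G,r)$ is the value of $p$ at which this has probability $1/2$.

On grids of fixed dimension, the asymptotics of $p_c$ are known for every $r$ \cite{AL,BBDM,Ho}. We consider instead the Hamming graph $G=\square_{i=1}^nK_k$, whose vertex set is $V=[k]^n$ and in which two vertices are adjacent if they differ in exactly one coordinate. For fixed $n$ and $k\to\infty$ it was studied by Gravner, Hoffman, Pfeiffer and Sivakoff \cite{GHPS} and by Slivken \cite{Sl}. For the hypercube ($k=2$, $n\to\infty$), Balogh and Bollob\'as \cite{BB} found the order of $p_c(G,2)$, and Balogh, Bollob\'as and Morris \cite{BBM} found its leading constant. Kang, Missethan and Schmid \cite{KMS} proved that
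\begin{equation}\label{eq:KMS}
p_c(G,2)=\Theta\bigl(n^{-2}k^{1-2\sqrt n}\bigr)\qquad\text{for }2\le k\le 2^{\sqrt n}.
\end{equation}
They asked for a sharp threshold and suggested that the bound on $k$ might be unnecessary. Extending a conjecture on the hypercube from \cite{BBM}, they also conjectured \cite[Conjecture 7.4]{KMS} that for all $r\ge3$ and $k\ge2$,
\begin{equation}\label{eq:conj}
-\log_kp_c(G,r)=\Theta\bigl(n^{1/2^{r-1}}\bigr).
\end{equation}

Recently Chen and Yang \cite{CY} proved \eqref{eq:conj} for $k=2$. They also showed that for every \emph{fixed} $k$,
\begin{equation}\label{eq:CY}
p_c(G,2)=\frac{2\lambda_k}{(k-1)^2n^2}\,k^{3-2\sqrt n}\Bigl(1+\frac{2\ln n+O_k(1)}{\sqrt n}\Bigr),
\end{equation}
with $\lambda_k$ as defined below, and that the whole critical window lies within this error term. Three questions remain: the threshold for growing $k$, the percolation probability inside the window, and \eqref{eq:conj} for $k\ge3$. We answer all three.

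\subsection{Main results and key proof techniques}
Asymptotic statements refer to $n\to\infty$ and are \emph{uniform in $k\ge2$}. For real $Q\ge3$, let $\lambda(Q)$ be the smallest positive zero of
\[
F_Q(z):=\sum_{i\ge0}\frac{(-z)^i}{i!\,Q^{\binom i2}},
\]
and put $\lambda_k:=\lambda(k^2)$ and $\gamma_n:=\min_{s\in\N}(n/s+s)$.

\begin{thm}\label{thm:window}
Let $G=\square_{i=1}^nK_k$, where $k=k(n)\ge2$ is arbitrary, and let $r=2$.
\begin{enumerate}
\item The critical probability satisfies
\[
p_c(G,2)=\frac{2\lambda_k}{(k-1)^2n^2}\,k^{3-\gamma_n}\Bigl(1+\frac{2\ln n+O(1)}{\sqrt n}\Bigr).
\]
\item If $x\in\mathbb R$ is fixed and $p=(1+x/\sqrt n)\,p_c(G,2)$, then $\PP[G\text{ percolates}]=1-2^{-e^x}+o(1)$.
\end{enumerate}
\end{thm}

Since $\gamma_n=2\sqrt n+O(1/\sqrt n)$, part (a) contains \eqref{eq:KMS} and \eqref{eq:CY}. It also shows that \eqref{eq:KMS} does not extend to all $k$. If $n=a(a+1)$ with $a\in\N$, then $\gamma_n-2\sqrt n\sim1/(4\sqrt n)$, so \eqref{eq:KMS} fails along these $n$ whenever $\ln k/\sqrt n\to\infty$. The exponent $\gamma_n-1$ is the one found by Slivken \cite{Sl} for fixed $n$.

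Theorem~\ref{thm:window} follows from a formula for the percolation probability, which determines $p_c(G,2)$ up to a factor $1+o(1/\sqrt n)$. Let $\tau_1<\tau_2<\cdots$ be a Poisson process of rate one on $(0,\infty)$, and set
\[
\theta_Q(\mu):=\PP[\tau_{h+1}\le\mu Q^h\text{ for all }h\ge0].
\]
A series for $\theta_Q$ is given in \eqref{eq:series}. Let $I_{k,s}$ be the number of $s$-sets $B\subseteq[k]^{2s-2}$ such that, for $r=2$, we have $[B]=[k]^{2s-2}$ and $[B\setminus\{x\}]$ is disconnected for every $x\in B$. Define $c_k:=\sum_{s\ge1}c_{k,s}$, where
\[
c_{k,1}:=1,\qquad c_{k,2}:=-\frac{\lambda_k}2,\qquad
c_{k,s}:=\frac{I_{k,s}}{(2s-2)!\,k^{s(s-1)}}\Bigl(\frac{2\lambda_k}{(k-1)^2}\Bigr)^{s-1}\quad(s\ge3).
\]
We will see that the series converges geometrically and that $c_k=\Theta(1)$.

\begin{thm}\label{thm:poisson}
Let $r=2$, and put $Q:=k^2e^{-4/n}$, $\mu:=p\binom n2(k-1)^2$ and $\Lambda:=c_k\,p\,k^n\,\theta_Q(\mu)$. Then, uniformly in $k\ge2$ and $p\in(0,1)$,
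\[
\PP[G\text{ percolates}]=1-e^{-\Lambda}+o(1).
\]
\end{thm}

Theorems~\ref{thm:window}(b) and~\ref{thm:poisson} appear to be new even for the hypercube. Our last theorem establishes \eqref{eq:conj}.

\begin{thm}\label{thm:allr}
For every $r\ge2$ there are $C,c,n_0>0$ such that the following hold for $r$-neighbour bootstrap percolation on $G=\square_{i=1}^nK_k$, for all $n\ge n_0$ and all $k\ge2$.
\begin{enumerate}
\item If $-\log_kp\ge Cn^{1/2^{r-1}}$, then $G$ percolates with probability at most $k^{-n}$.
\item If $-\log_kp\le cn^{1/2^{r-1}}$, then $G$ percolates with probability at least $1-2^{-n/3^r}$.
\end{enumerate}
\end{thm}

The proof also covers other product graphs, among them grids and tori of fixed side length.

\begin{cor}\label{cor:products}
Fix $r,k\ge2$. If $G'$ is a Cartesian product of $n$ connected graphs, each with between $2$ and $k$ vertices, then $-\ln p_c(G',r)=\Theta_{r,k}(n^{1/2^{r-1}})$.
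\end{cor}

For $r=2$, a critical droplet typically grows from a bounded \emph{seed} by absorbing one initially infected vertex at a time. Exposing vertices one by one turns this growth into a first-passage problem for a Poisson process, in the spirit of \cite{JLTV,Sc}. A droplet may have several seeds, and a signed count of seeds corrects for this exactly. Sequential growth, the constant $\lambda_2$ and the removal of last vertices come from \cite{BBM}. The constants $\lambda_k$, their analysis by Rouch\'e's theorem, and the idea of counting a run of sequential steps at once appear in \cite{CY}.

For Theorem~\ref{thm:allr}(a) we represent vertices by lines and dominate the process by algebraic closure operators. This builds on the polynomial method that Hambardzumyan, Hatami and Qian \cite{HHQ} developed for the extremal problem (see also \cite{MN}), and on the use of generic linear forms in weak saturation \cite{Ka}. The main new step, Lemma~\ref{lem:closure}(c), says that adding few vertices to a set enlarges its closure only slightly beyond the next coarser closure. It yields containers and fingerprints, in a sense similar to \cite{BMS,ST}. The proof for the hypercube in \cite{CY} also locates small sets by means of differences of nested closed sets, which there are closed under bootstrap rules with various thresholds. Part (b) adapts the induction over coordinates used for the hypercube in \cite{CY}.

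\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects preliminaries. We prove Theorems~\ref{thm:window} and~\ref{thm:poisson} in Section~\ref{sec:window}, and the two parts of Theorem~\ref{thm:allr} in Sections~\ref{sec:lower} and~\ref{sec:upper}. Auxiliary results are proved in Sections~\ref{sec:auxwindow} and~\ref{sec:auxlower}, and Section~\ref{sec:disc} contains open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and terminology}
We write $B+x$ and $B-x$ for $B\cup\{x\}$ and $B\setminus\{x\}$. The distance between two sets is the least distance between their elements, and $\bar N(X)$ is the set of vertices within distance one of $X$. A ball of radius $R$ has at most $(nk)^R$ vertices. Translations modulo $k$ are automorphisms of $G$. An event holds \emph{whp} if its probability is $1-o(1)$.

We use the following form of Poisson approximation.

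\begin{lem}[{\cite[Theorem 1]{AGG}}]\label{lem:AGG}
Let $W=\sum_\alpha I_\alpha$ be a finite sum of indicators, and let $\mathcal N_\alpha\ni\alpha$ be sets such that $I_\alpha$ is independent of $(I_{\alpha'})_{\alpha'\notin\mathcal N_\alpha}$. Then
\[
\bigl|\PP[W=0]-e^{-\EE W}\bigr|\le\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\EE I_\alpha\,\EE I_{\alpha'}+\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha-\alpha}\EE[I_\alpha I_{\alpha'}].
\]
\end{lem}

\subsection{Deterministic $2$-neighbour bootstrap percolation}
In this subsection $r=2$. A \emph{projection} is a subset of $V$ obtained by fixing some coordinates, and its dimension is the number of remaining coordinates. The \emph{hull} $H(B)$ of $B\ne\emptyset$ is the smallest projection containing $B$.

\begin{lem}[{\cite[Lemmas 2.6 and 2.7]{KMS}}]\label{lem:proj}
Every projection $H$ satisfies $[H]=H$. If projections $H,H'$ are at distance $d\le2$, then $[H\cup H']$ is a projection of dimension at most $\dim H+\dim H'+d$.
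\end{lem}

A non-empty set $B$ is a \emph{cluster} if $[B]=H(B)$. Two clusters are \emph{close} if their hulls are within distance two, and then their union is a cluster. If a non-empty set is partitioned into at least two clusters, no two of them close, then its closure is the union of their hulls and is disconnected. Hence $B$ is a cluster if and only if $[B]$ is connected. Moreover, any partition of a cluster into clusters can be reduced to one part by \emph{merging} two close parts at a time. Starting from singletons gives $\dim H(B)\le2(|B|-1)$, and we call the cluster $B$ \emph{tight} if equality holds.

A vertex $x$ is a \emph{leaf} of a cluster $B\ni x$ if $B-x$ is a cluster. A \emph{junction} is a disjoint union of two close clusters, each of size at least two. By considering the last merge, we see that a leafless cluster is a singleton or a junction. For a cluster $B$ we write $B\to B'$ if $B'$ arises from $B$ by adding vertices one at a time (possibly none), each within distance two of the current hull. Every cluster $B'$ satisfies $B\to B'$ for some leafless $B$, and if $B'$ is tight then so is $B$. For tight $B$ define
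\[
\omega(B):=\begin{cases}1&\text{if $B$ is leafless},\\-1&\text{if }|B|=2,\\0&\text{otherwise.}\end{cases}
\]

The \emph{search} from a cluster $B$ in a set $A\supseteq B$ maintains a cluster $B_{\rm cur}$, initially $B$. In each step it queries the first unqueried vertex of $V\setminus B$ (in a fixed order) within distance two of $H(B_{\rm cur})$, and adds it to $B_{\rm cur}$ if it lies in $A$. It stops when there is no such vertex. If $B\to B'\subseteq A$, it cannot stop before $B_{\rm cur}\supseteq B'$. The \emph{tight search} is the same, except that it queries only vertices at distance exactly two from $H(B_{\rm cur})$.

Finally, put
\[
\beta:=1+n(k-1)+\binom n2(k-1)^2,\qquad M_s:=k^n(\beta/\lambda_k)^{s-1}k^{(s-1)(s-2)}.
\]
At most $\beta k^d$ vertices lie within distance two of a projection of dimension $d$.

\section{The critical window: Proof of Theorems \ref{thm:window} and \ref{thm:poisson}}\label{sec:window}
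Here $r=2$. We need three lemmas, which are proved in Section~\ref{sec:auxwindow}. Define $a_j=a_j(Q)$ by letting $a_jQ^{\binom j2}$ be the volume of $\{0<z_1<\dots<z_j: z_h\le Q^{h-1}\text{ for all }h\}$, with $a_0=1$.

\begin{lem}\label{lem:theta}
The following hold uniformly in $Q\ge3$, where $\lambda=\lambda(Q)$.
\begin{enumerate}
\item We have $1<\lambda<3/2$, $\;d\lambda/d\ln Q=O(1)$ and $a_j=O(\lambda^{-j})$.
\item Let $J$ be the least integer with $\mu Q^J\ge1$. As $J\to\infty$, for fixed $i\ge0$ and for $\alpha\to1$,
\[
\theta_Q(\mu)=\Theta\Bigl(\min_{j\ge0}\,(\mu/\lambda)^jQ^{\binom j2}\Bigr),\qquad
\theta_Q(\alpha Q^i\mu)\sim\alpha^J(\lambda/\mu)^iQ^{-\binom i2}\theta_Q(\mu).
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:count}
The following hold, with absolute implied constants, for all $n$ and $k$.
\begin{enumerate}
\item For a cluster $B$ of size $s\le t$, there are $O(M_t/M_s)$ sets $B'$ of size $t$ with $B\to B'$.
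\item There are $O(M_s)$ clusters of size $s$.
\item There are $O(k^{-2ij}M_{i+j+2})$ pairs of close clusters of sizes $i+1$ and $j+1$.
\item We have $c_{k,s}=O(2^{-s})$. For fixed $s$ and $n\to\infty$, there are $o(M_s)$ non-tight clusters of size $s$, and the sum of $\omega$ over the tight ones is $(c_{k,s}+o(1))M_s$.
\end{enumerate}
\end{lem}

In particular, $1/4\le c_k=O(1)$.

\begin{lem}\label{lem:euler}
If $B^*$ is a tight cluster, then $\sum_{B\to B^*}\omega(B)=1$. Moreover, either this sum has only one non-zero term, or all its non-zero terms have $|B|\le2$.
\end{lem}

\subsection{Locating the window}
Let $Q,\mu,\Lambda$ be as in Theorem~\ref{thm:poisson}, and suppose that
\[
p=y\cdot\frac{2\lambda_k}{(k-1)^2n^2}\,k^{3-\gamma_n}\qquad\text{with }1\le y\le2.
\]
Then $\mu$ and $p\beta$ are both $(1+O(1/n))\,y\lambda_kk^{3-\gamma_n}$, and $\lambda(Q)=(1+O(1/n))\lambda_k$. Put $w_s:=p^sM_s$, so that
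\begin{equation}\label{eq:ratio}
w_{s+1}/w_s=p\beta k^{2(s-1)}/\lambda_k .
\end{equation}
Thus $w_s$ is log-convex. Its minimiser $s_c$, the integer $J$ of Lemma~\ref{lem:theta}, and the minimiser in that lemma are all $\sqrt n+O(1)$. For $s=O(\sqrt n)$ we have
\[
w_s=\Theta\Bigl(pk^n(\mu/\lambda(Q))^{s-1}Q^{\binom{s-1}2}\Bigr)=\Theta\bigl(n^{-2}y^sk^{s(n/s+s-\gamma_n)}\bigr).
\]
The last exponent is non-negative and vanishes for some $s=\sqrt n+O(1)$. By Lemma~\ref{lem:theta}(b),
\begin{equation}\label{eq:Lambda}
\Lambda=\Theta(w_{s_c})=\Theta\bigl(n^{-2}y^{\sqrt n}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:window}, assuming Theorem~\ref{thm:poisson}]
At $p=p_c(G,2)$ we have $\Lambda=\ln2+o(1)$. As $\Lambda$ increases with $p$, \eqref{eq:Lambda} gives $1\le y\le2$ and $\sqrt n\ln y=2\ln n+O(1)$, which is (a). By Lemma~\ref{lem:theta}(b) with $i=0$, multiplying $p$ by $1+x/\sqrt n$ multiplies $\Lambda$ by $e^x+o(1)$. This gives (b).
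\end{proof}

\subsection{Seeds}
We turn to Theorem~\ref{thm:poisson}. Both $\Lambda$ and the percolation probability are continuous and increasing in $p$. By \eqref{eq:Lambda} it therefore suffices to treat $1/K\le\Lambda\le K$ for an arbitrary constant $K$, and then $1\le y\le2$. Fix also an integer $s_\circ\ge2$. Constants in $O(\cdot)$ may depend on $K$ but not on $s_\circ$, while $o(1)$ terms may depend on both. Put $s^*:=\lceil\sqrt n+\ln^2n\rceil$. By \eqref{eq:ratio} and \eqref{eq:Lambda},
\begin{equation}\label{eq:wgrowth}
w_{s_c+h}=O\bigl(k^{h(h+1)}\bigr)\qquad(h\ge0).
\end{equation}

For a cluster $B$ of size $s\le s^*$, let $E_B$ be the event that $B\to B'$ for some $B'\subseteq A_p$ of size $s^*$. By Lemma~\ref{lem:count}(a),
\begin{equation}\label{eq:crude}
\PP[E_B]=O(w_{s_c}/M_s)=O(1/M_s)\qquad\text{if }s\le s_c.
\end{equation}
A \emph{seed} is a tight cluster $B$ with $|B|\le s_\circ$ and $\omega(B)\ne0$. It is \emph{active} if $E_B$ holds. Let $E'_B\subseteq E_B$ be the event that $B\subseteq A_p$ and the tight search from $B$ reaches size $s^*$. In that case we halt the search and call its cluster $B^*$. Note that $B^*$ is tight.

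\begin{claim}\label{cl:seed}
For a seed $B$ of size $s$, both $\PP[E_B]$ and $\PP[E'_B]$ equal $(1+o(1))\Lambda/(c_kM_s)$.
\end{claim}
\begin{proof}
Condition on $B\subseteq A_p$ and run either search. The answers form an i.i.d.\ sequence, which we continue independently after the search stops. Let $T_j$ be the time of the $j$th success, and let $p':=-\ln(1-p)$. The gaps between successes have the law of $\lceil\tau_1/p'\rceil$, so we may couple such that $\tau_j\le p'T_j\le\tau_j+p'j$.

Consider a projection of dimension $2h$, where $h\le s^*$. Let $n_h$ be the number of vertices within distance two of it, and $n_h'$ the number at distance exactly two. Both are
\[
(1+O(1/n))\binom{n-2h}2(k-1)^2k^{2h}=(1+O(1/n))\,\mu Q^h/p'.
\]
If $E_B$ holds, the search has $T_{j+1}\le n_{s-1+j}$ for all $j<s^*-s$. If the tight search has $T_{j+1}\le n'_{s-1+j}$ for all these $j$, then it never runs out of vertices, and $E_B'$ holds. Since $j+1\le k^{2(s-1+j)}$, there is a constant $C$ such that
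\begin{align*}
\theta_Q\bigl((1-C/n)Q^{s-1}\mu\bigr)&\le p^{-s}\PP[E'_B]\le p^{-s}\PP[E_B]\\
&\le\theta_Q\bigl((1+C/n)Q^{s-1}\mu\bigr)+\sum_{h\ge s^*-1}\PP[\tau_{h+1}>\mu Q^h].
\end{align*}
As $\PP[\tau_{h+1}>z]\le2^{h+1}e^{-z/2}$ and $J=\sqrt n+O(1)$, the last sum is at most $\exp(-k^{\ln^2n})$. This is negligible, because $\theta_Q(\mu)=\Omega(k^{-n})$. By Lemma~\ref{lem:theta}(b), both probabilities are therefore asymptotic to
\[
p^s\bigl(\lambda_k/(p\beta)\bigr)^{s-1}k^{-(s-1)(s-2)}\theta_Q(\mu)=\Lambda/(c_kM_s).\qedhere
\]
\end{proof}

Summing over all seeds and using Lemma~\ref{lem:count}(d), we obtain
\begin{equation}\label{eq:sums}
\sum_B\PP[E_B]=O(1),\quad\sum_B\PP[E_B\setminus E'_B]=o(1),\quad\sum_B\omega(B)\PP[E_B]=\Lambda+O(2^{-s_\circ})+o(1).
\end{equation}

\begin{claim}\label{cl:reduce}
$\PP[G\text{ percolates}]=\PP[\text{some seed is active}]+O(2^{-s_\circ})+o(1)$.
\end{claim}
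\begin{proof}
There are $(k+1)^n$ projections, and $pk^{2s^*-2}\ge k^{\ln^2n}$. So whp every projection $H\ne V$ of dimension at least $2s^*-2$ has a vertex of $A_p$ at distance one. In that case any $E'_B$ implies percolation, by Lemma~\ref{lem:proj}. With \eqref{eq:sums}, this gives one inequality.

Conversely, suppose that $G$ percolates. Then $A_p$ is a cluster of size greater than $n/2$. Merge it from singletons, and consider the first part of size at least $s^*$. Either this is a junction whose two parts are smaller than $s^*$, or it has size exactly $s^*$, so that $E_B$ holds for some leafless $B$. If no seed is active, one of the following therefore occurs.
\begin{enumerate}[label=(\roman*)]
\item $E_B$ holds for a non-tight cluster $B$ with $|B|\le s_\circ$.
\item $E_B$ holds for a junction $B$ with $s_\circ<|B|\le s_c$.
\item $A_p$ contains a junction of size greater than $s_c$ whose two parts are smaller than $s^*$.
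\end{enumerate}
By \eqref{eq:crude} and Lemma~\ref{lem:count}, event (i) has probability $o(1)$. Likewise (ii) has probability $O(\sum k^{-2ij})=O(2^{-s_\circ})$, where the sum is over $i,j\ge1$ with $i+j+2>s_\circ$.

For (iii), let the parts have sizes $i+1\ge j+1\ge2$, and put $h:=i+j+2-s_c$. Then $i\ge\sqrt n/3$ and $h+1\le j+3\ln^2n$, so $h(h+1)\le\frac32ij+27\ln^4n$. By Lemma~\ref{lem:count}(c) and \eqref{eq:wgrowth}, the expected number of such junctions is $O(k^{-ij/2+27\ln^4n})$. Summing over the $O(n)$ pairs $(i,j)$ gives $o(1)$.
\end{proof}

\subsection{Poisson approximation}
Order the seeds. Let $I_B$ indicate that $B$ is active and that no earlier active seed lies within distance $4s^*$ of $B$. Put $W:=\sum_BI_B$, so that $W\ge1$ if and only if some seed is active. By translation invariance and \eqref{eq:sums}, every seed $B$ satisfies
\begin{equation}\label{eq:near}
\sum_{B':\,\dist(B,B')\le12s^*}\PP[E_{B'}]\le s_\circ^2(nk)^{12s^*}k^{-n}\sum_{B'}\PP[E_{B'}]=o(1).
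\end{equation}
The event $E_B$ depends only on the ball of radius $2s^*$ around any one vertex of $B$. Hence $I_B$ is independent of the indicators of all seeds at distance more than $12s^*$. For distinct seeds within distance $4s^*$ we have $I_BI_{B'}=0$, and for all other pairs $E_B$ and $E_{B'}$ are independent. Lemma~\ref{lem:AGG}, \eqref{eq:sums} and \eqref{eq:near} give
\begin{equation}\label{eq:W}
\PP[W=0]=e^{-\EE W}+o(1).
\end{equation}

\begin{claim}\label{cl:mean}
$\EE W=\sum_B\omega(B)\PP[E_B]+o(1)$.
\end{claim}
\begin{proof}
Call a seed $B$ \emph{regular} if $E'_B$ holds and every active seed $B'$ within distance $6s^*$ of $B$ satisfies $B'\to B^*$. Join two active seeds if they are within distance $4s^*$. As $B^*$ has diameter less than $2s^*$, the component of a regular seed $B$ is the clique of all seeds $B'\to B^*$. This component contributes $1$ to $W$. By Lemma~\ref{lem:euler} it also contributes $1$ to $Y:=\sum_B\omega(B)\mathbf 1_{E_B}$. Thus $|W-Y|$ is at most twice the number of active seeds that are not regular. By \eqref{eq:sums}, it suffices to show that $\sum_B\PP[E'_B\text{ holds and $B$ is not regular}]=o(1)$.

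Put $\hat s:=\lceil n^{1/4}\rceil$. We claim that, on $E'_B$, the seed $B$ is regular unless one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Some junction $D$ with $|D|>\hat s$ satisfies $D\to B^*$.
\item Some vertex of $A_p\setminus B^*$ is within distance $2\hat s$ of $B^*$.
\item Some cluster $D\subseteq A_p\setminus B^*$ with $|D|<s^*$ is close to a single vertex of $B^*$.
\item Some seed within distance $6s^*$ of $B$ is active for the initial set $A_p\setminus B^*$.
\end{enumerate}
Suppose that none holds, and let $B'$ be an active seed within distance $6s^*$ of $B$. Take a chain of clusters in $A_p$ growing from $B'$ to size $s^*$, one vertex at a time, and let $D$ be its member of size $\hat s$. As (iv) fails, the last member meets $B^*$. As (iii) fails, so does $D$. As (ii) fails, $D\subseteq B^*$. Now merge $B^*$, starting from $D$ and singletons. If the part containing $D$ ever absorbs a part of size at least two, the last such merge gives (i). So $B'\to D\to B^*$, as claimed.

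By Lemma~\ref{lem:count}(a),(c) and \eqref{eq:wgrowth}, the expected number of $s^*$-subsets of $A_p$ as in (i) is $O(nk^{-\hat s}w_{s^*})=k^{-\hat s+O(\ln^4n)}$. Each contains at most $(s^*+1)^{s_\circ}$ seeds, so (i) contributes $o(1)$.

Given the outcome of the tight search, $A_p\setminus B^*$ is stochastically dominated by a $p$-random set. So (ii) has conditional probability at most $s^*p(nk)^{2\hat s}=o(1)$, and (iv) has conditional probability $o(1)$ by \eqref{eq:near}. For (iii), translation invariance and Lemma~\ref{lem:count}(b) show that the expected number of clusters of size $s$ in $A_p$ close to a given vertex is
\[
O\bigl(w_sk^{-n}\beta k^{2(s-1)}\bigr)=O(w_{s+1}/w_1).
\]
For $s<s^*$, log-convexity gives $w_{s+1}/w_1\le\max(w_2,w_{s^*})/w_1\le k^{-\sqrt n}$. So (iii) also has conditional probability $o(1)$. Since $\sum_B\PP[E'_B]=O(1)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
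Claims~\ref{cl:reduce} and~\ref{cl:mean}, with \eqref{eq:sums} and \eqref{eq:W}, show that $G$ percolates with probability $1-e^{-\Lambda}+O(2^{-s_\circ})+o(1)$. Now let $s_\circ\to\infty$.
\end{proof}

\section{The lower threshold: Proof of Theorem \ref{thm:allr}(a)}\label{sec:lower}
In this section and Section~\ref{sec:auxlower}, we fix $r\ge2$, and implied constants depend only on $r$. Put
\[
m:=r-1,\qquad u:=\bigl\lceil n^{1/2^m}\bigr\rceil,\qquad s_i:=u^{2^i-1}\quad(i\ge0),\qquad t_i:=u^{2^{i-1}}\quad(i\ge1).
\]
Then $s_i=t_1\cdots t_i$, $\;t_{i+1}=us_i$ and $us_m\ge n$. The quantities $nk$, $s_m$ and $t_m$ are all $k^{O(u)}$. The following lemma is proved in Section~\ref{sec:auxlower}.

\begin{lem}\label{lem:closure}
There are monotone idempotent maps $\cl_a\colon2^V\to2^V$, for $0\le a\le\binom r2$, with the following properties for all $S,B\subseteq V$, whenever the indices are in range.
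\begin{enumerate}
\item We have $S\subseteq\cl_a(S)\subseteq\cl_{a+1}(S)$, $\;\cl_a(\emptyset)=\emptyset$ and $[\cl_a(S)]=\cl_a(S)$.
\item Call a sequence $(x_1,\dots,x_s)$ \emph{$a$-free over $S$} if $x_h\notin\cl_a(S\cup\{x_1,\dots,x_{h-1}\})$ for all $h$. If such a sequence lies in $\cl_a(S\cup B)$, then $s\le r|B|$.
\item If $1\le i\le m$ and $|B|<s_i$, then $|\cl_a(S\cup B)\setminus\cl_{a+1}(S)|\le k^{O(t_i)}$.
\end{enumerate}
\end{lem}

\subsection{Containers for connected sets}
Fix an integer $b\ge0$, the \emph{base}. In this subsection ``free'' means $b$-free, and we consider only $i\le m$ with $b+i\le\binom r2$. We identify a sequence with its set of terms where convenient.

We define \emph{$i$-blocks over $S$ at $x$} recursively. The only $0$-block is $(x)$. For $i\ge1$ and a sequence $X$, put
\[
D_i(S,X):=\cl_{b+i-1}(S\cup X)\setminus\cl_{b+i}(S).
\]
Starting with the empty sequence $X$, repeatedly append to $X$ an $(i-1)$-block over $S\cup X$ at a \emph{permitted} vertex. If $X$ is empty, the only permitted vertex is $x$. Otherwise the permitted vertices are those of $\bar N(D_i(S,X))$. After $t_i$ steps we obtain an \emph{$i$-block}, which has length $s_i$. After fewer steps (possibly none) we obtain a \emph{partial $i$-block}.

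By Lemma~\ref{lem:closure}(c), at each step there are $k^{O(t_i)}=k^{O(us_{i-1})}$ permitted vertices. By induction on $i$, for given $S$ and $x$,
\begin{equation}\label{eq:blocks}
\text{the number of full or partial $i$-blocks of length $s$ is at most }k^{O(us)}.
\end{equation}

\begin{lem}\label{lem:container}
Let $i\ge1$. To each partial $i$-block $X$ over $S$ at $x$ one can assign a set $U_i(S,x,X)$ of size $k^{O(t_i)}$ such that the following holds. Suppose that $K\ni x$ is connected, is disjoint from $\cl_{b+i}(S)$, and contains no $i$-block over $S$ at $x$ that is free over $S$. Then $K\subseteq U_i(S,x,X)$ for some partial $i$-block $X\subseteq K$ that is free over $S$.
\end{lem}
\begin{proof}
We use induction on $i$. Let $\Gamma_0(S,x):=\emptyset$, and for $i\ge1$ define
\[
U_i(S,x,X):=D_i(S,X)\cup\bigcup_{x'\text{ permitted}}\Gamma_{i-1}(S\cup X,x'),\qquad
\Gamma_i(S,x):=\bigcup_XU_i(S,x,X).
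\]
For $i\ge2$, \eqref{eq:blocks} and induction give $|\Gamma_{i-1}|\le k^{O(us_{i-1})}=k^{O(t_i)}$. Hence $|U_i|\le k^{O(t_i)}$.

Given $K$, take a longest free partial $i$-block $X\subseteq K$, and put $Z:=\cl_{b+i-1}(S\cup X)$. Then $K\cap Z\subseteq D_i(S,X)$. Let $K'$ be a component of $K\setminus Z$. If $X$ is empty, then $K'=K\ni x$. Otherwise $K\cap Z\ne\emptyset$, so $K'$ has a vertex adjacent to $K\cap Z$. In either case $K'$ contains a permitted vertex $x'$.

By the maximality of $X$ and the hypothesis on $K$, the set $K'$ contains no free $(i-1)$-block over $S\cup X$ at $x'$. For $i=1$ this is absurd, since $(x')$ is one, so $K\subseteq Z$. For $i\ge2$, induction gives $K'\subseteq\Gamma_{i-1}(S\cup X,x')$.
\end{proof}

\subsection{Fingerprints}
Given $A,Z\subseteq V$, a \emph{$Z$-droplet} is a non-empty connected set $K\subseteq V\setminus Z$ with an ordering in which each vertex lies in $A$ or has at least $r$ neighbours among $Z$ and the earlier vertices. Restricting the ordering shows that
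\begin{equation}\label{eq:restrict}
\text{if $Z'\supseteq Z$, then every component of $K\setminus Z'$ is a $Z'$-droplet.}
\end{equation}
Put $b_i:=\binom{i+1}2$, so that $b_i=b_{i-1}+i$ and $b_m=\binom r2$. Let $Z=\cl_{b_i}(Z)$. For $i\ge1$, call a $Z$-droplet $K$ \emph{$i$-small} if, with base $b_{i-1}$, it contains no free $i$-block over $Z$ at any of its vertices. By convention, no droplet is $0$-small.

The next lemma finds in each droplet a set of initially infected vertices that can be guessed with reasonable probability without knowing $A$.

\begin{lem}\label{lem:finger}
For $0\le i\le m$ there is $C_i=C_i(r)$ with the following property. For every $Z=\cl_{b_i}(Z)$ and $x\in V$ there is a probability measure $\pi^i_{Z,x}$ on $2^V$, not depending on $A$, such that the statements below hold for every $A$ and every $Z$-droplet $K$. Here a non-empty set $B$ is called \emph{cheap at $x$} if $\pi^i_{Z,x}(\{B\})\ge k^{-C_iu|B|}$.
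\begin{enumerate}
\item If $K$ is $i$-small, then for every $x\in K$ some $B\subseteq A\cap K$ is cheap at $x$.
\item If $K$ is not $i$-small, then for some $x\in K$ some $B\subseteq A\cap K$ with $|B|\ge s_i/r$ is cheap at $x$.
\end{enumerate}
\end{lem}
\begin{proof}
For $i=0$ take the point mass at $\{x\}$. This works because $[Z]=Z$, so the first vertex of $K$ lies in $A$.

Let $i\ge1$. All blocks below are over $Z$ and have base $b:=b_{i-1}$. We let $\pi^i_{Z,x}$ be the law of the output of the following procedure. All choices are uniform, and a partial block is chosen by first choosing its length. If some choice is impossible, the output is $\emptyset$.

\emph{Step 1.} Choose one of two modes.
\begin{itemize}
\item In mode (a), choose a partial $i$-block $X_1$ at $x$, and put $U:=U_i(Z,x,X_1)$. Let $X:=X_1$ if $X_1$ is non-empty, and $X:=(x)$ otherwise.
\item In mode (b), choose $x_1,\dots,x_r\in\bar N(\{x\})$ and a partial $i$-block $X_h$ at each $x_h$. Put $U:=\{x\}\cup\bigcup_hU_i(Z,x_h,X_h)$. Then choose a vertex of $U$ and an $i$-block $X$ at that vertex.
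\end{itemize}
In both modes $|U|\le k^{O(t_i)}$. By \eqref{eq:blocks}, each possible pair $(U,X)$ has probability at least $k^{-O(u|X|)}$.

\emph{Step 2.} Start with $B=\emptyset$. While $r|B|<|X|$, and for at most $|X|$ rounds, do the following. Put $Z':=\cl_b(Z\cup B)$, choose one of the sets $X$ and $U$, choose a vertex $z$ from it, sample $B'$ from $\pi^{i-1}_{Z',z}$, and replace $B$ by $B\cup B'$. At the end, output $B$.

We first show that Step 1 can produce a pair with
\begin{equation}\label{eq:good}
X\subseteq K\subseteq U\quad\text{and}\quad X\text{ free over }Z.
\end{equation}
In case (a), this follows from Lemma~\ref{lem:container} and the fact that $x\notin Z$.

In case (b), we follow the idea of Aizenman and Lebowitz \cite{AL} and replace $K$ by an inclusion-minimal $Z$-droplet inside it that is not $i$-small. Let $x$ be its last vertex. The components of $K-x$ are $Z$-droplets, each containing a neighbour of $x$. If there are more than $r$ of them, then one of them, say $K_1$, is not needed to infect $x$, and $K\setminus K_1$ is also a $Z$-droplet. In either case $K$ is covered by $\{x\}$ and at most $r$ proper subdroplets, each meeting $\bar N(\{x\})$. These are $i$-small by minimality. By Lemma~\ref{lem:container}, mode (b) can produce $U\supseteq K$. As $K$ is not $i$-small, it can then produce a free $i$-block $X\subseteq K$.

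Now assume \eqref{eq:good}, and consider a round of Step 2 with $B\subseteq A\cap K$. Since $r|B|<|X|$, Lemma~\ref{lem:closure}(b) gives a vertex $z\in X\setminus Z'$. By \eqref{eq:restrict}, its component $K'$ in $K\setminus Z'$ is a $Z'$-droplet, and we apply the induction hypothesis to it.
\begin{itemize}
\item If $K'$ is $(i-1)$-small, some non-empty $B'\subseteq A\cap K'$ is sampled with probability at least $(2|X|)^{-1}k^{-C_{i-1}u|B'|}$.
\item Otherwise, as $K'\subseteq U$, some $B'\subseteq A\cap K'$ with $|B'|\ge s_{i-1}/r$ is sampled with probability at least $(2|U|)^{-1}k^{-C_{i-1}u|B'|}$. Here $|U|\le k^{O(us_{i-1})}\le k^{O(u|B'|)}$.
\end{itemize}
In both cases the probability is at least $k^{-O(u|B'|)}$, and $B'$ is disjoint from $B$, because $B\subseteq Z'$. Multiplying over the rounds, we find $B\subseteq A\cap K$ with $r|B|\ge|X|$ that is output with probability at least $k^{-O(u|X|+u|B|)}=k^{-O(u|B|)}$. In case (b) we have $|X|=s_i$, as required.
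\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allr}(a)]
Take $Z=\emptyset=\cl_{b_m}(\emptyset)$. If $G$ percolates, then $V$ is a $Z$-droplet. An $m$-small droplet has at most $k^{O(t_m)}=k^{O(\sqrt n)}$ vertices by Lemma~\ref{lem:container}, so $V$ is not $m$-small for large $n$. By Lemma~\ref{lem:finger}(b), $A_p$ contains a set $B$ with $|B|\ge s_m/r$ that is cheap at some $x$. If $p\le k^{-(C_m+2r)u}$, this has probability at most
\[
\sum_{x\in V}\ \sum_{|B|\ge s_m/r}\pi^m_{\emptyset,x}(\{B\})\bigl(pk^{C_mu}\bigr)^{|B|}\le k^{n-2us_m}\le k^{-n}.\qedhere
\]
\end{proof}

\section{The upper threshold: Proof of Theorem \ref{thm:allr}(b)}\label{sec:upper}
Let $\varphi_r(n)$ be the probability that $\square_{i=1}^nK_k$ percolates with infection parameter $r$. Theorem~\ref{thm:allr}(b) follows from the next lemma with $L=(n/C_r')^{1/2^{r-1}}$.

\begin{lem}\label{lem:upper}
For every $r\ge1$ there is $C'_r\ge1$ such that the following holds for all $k\ge2$, $L\ge1$ and $p\ge k^{-L}$. With $D_r:=C'_rL^{2^{r-1}}$, we have $\varphi_r(n)\ge k^{-D_r}$ for all $n\ge0$, and $\varphi_r(n)\ge1-2^{-n/3^r}$ for all $n\ge D_r$.
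\end{lem}
\begin{proof}
For $r=1$ we have $\varphi_1(n)=1-(1-p)^{k^n}$, and $C_1'=2$ suffices.

Let $r\ge2$. Suppose that a projection $H$ of dimension $d$ is infected, and free one more coordinate. This adds $k-1$ parallel copies of $H$. If $\min(k,r)-1$ of them percolate internally with parameter $r-1$, then they become infected, since each of their vertices has a neighbour in $H$. Every vertex in the remaining copies then has $r$ infected neighbours. So the extension succeeds with probability at least $\varphi_{r-1}(d)^{r-1}$, and successive extensions use disjoint sets of vertices. Starting from one vertex, we get
\[
\varphi_r(n)\ge p\prod_{d<n}\varphi_{r-1}(d)^{r-1}\ge k^{-O(D_{r-1}^2)},
\]
because the factors with $d\ge D_{r-1}$ have product bounded below in terms of $r$. This is the first bound.

For the second, couple $A_p$ to contain the union of two independent $p/2$-random sets, and note that $p/2\ge k^{-2L}$. Partition $V$ into $k^{\lfloor n/2\rfloor}$ projections of dimension $\lceil n/2\rceil$. Use the first set to find one that percolates internally, and the second to extend it to $V$. If $n\ge D_r$ and $C'_r$ is large, the probability of failure is at most
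\[
\exp\bigl(-k^{\lfloor n/2\rfloor-O(D_{r-1}^2)}\bigr)+(r-1)\sum_{d\ge n/2}2^{-d/3^{r-1}}\le2^{-n/3^r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
View $G'$ as a subgraph of $\square_{i=1}^nK_k$. If $G'$ percolates, then $V(G')$ is an $\emptyset$-droplet of size at least $2^n>k^{O(\sqrt n)}$. So the proof of Theorem~\ref{thm:allr}(a) applies.

For the upper bound on $p_c$, repeat the proof of Lemma~\ref{lem:upper} with $p\ge2^{-L}$, with powers of $2$ in place of powers of $k$, and with $\varphi_r(n)$ the minimum over all admissible products. Since the base graphs are connected, the at most $k-1$ new copies of $H$ can be ordered so that each is adjacent to $H$ or to an earlier copy. So an extension succeeds with probability at least $\varphi_{r-1}(d)^{k-1}$. The rest is unchanged, with constants that now depend on $k$.
\end{proof}

\section{Proofs of auxiliary results for the critical window}\label{sec:auxwindow}

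\begin{proof}[Proof of Lemma~\ref{lem:theta}]
On $|z|=2$ we have $|F_Q(z)-(1-z)|<3/4$ and $|1-z|\ge1$. By Rouch\'e's theorem, $F_Q$ has exactly one zero in $|z|\le2$, and it is simple. Also $F_Q(1)>0>F_Q(3/2)$, so this zero is $\lambda\in(1,3/2)$. Moreover $-F_Q'(\lambda)=F_Q(\lambda/Q)\in[1/2,1]$. As $\partial F_Q/\partial\ln Q$ is bounded on $|z|\le2$, we get $d\lambda/d\ln Q=O(1)$.

The condition $\tau_{h+1}\le\mu Q^h$ first fails at $h=j$ with probability $a_j\mu^jQ^{\binom j2}e^{-\mu Q^j}$. Therefore
\begin{equation}\label{eq:series}
\theta_Q(\mu)=1-\sum_{j\ge0}a_j\mu^jQ^{\binom j2}e^{-\mu Q^j}.
\end{equation}
For any $J\ge1$, the probability of no failure at $h<J$ is at most $a_J\mu^JQ^{\binom J2}$. So
\begin{equation}\label{eq:taylor}
\sum_{j<J}a_j\mu^jQ^{\binom j2}e^{-\mu Q^j}=1+O_{J,Q}(\mu^J)\qquad(\mu\to0).
\end{equation}
Comparing coefficients and using $\binom j2+jh=\binom{j+h}2-\binom h2$, we find $\sum_ja_jz^j=1/F_Q(z)$. Subtracting the pole at $\lambda$ and applying Cauchy's estimate on $|z|=2$ gives
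\begin{equation}\label{eq:aj}
a_j=\kappa\lambda^{-j}+O(2^{-j}),\qquad\kappa:=\frac1{\lambda F_Q(\lambda/Q)}\in[2/3,2].
\end{equation}
This proves (a).

For (b), first let $J\ge1$ be arbitrary, and put $x:=\mu Q^J$. In each term $j<J$ of \eqref{eq:series}, subtract from the exponential its Taylor polynomial of degree $J-j-1$. By \eqref{eq:taylor}, the subtracted terms add up to $1$. Taylor's formula with integral remainder then gives $\theta_Q(\mu)=\mu^JQ^{\binom J2}\sum_{i\ge-J}a_{J+i}\,g_i(x)$, where for $i\ge0$ and $h\ge1$,
\[
g_i(x):=-x^iQ^{\binom i2}e^{-xQ^i},\qquad
g_{-h}(x):=(-1)^{h+1}Q^{-\binom h2}\int_0^1\frac{(1-t)^{h-1}}{(h-1)!}\,e^{-txQ^{-h}}dt.
\]
Since $z^ie^{-z}\le i!$ for $z>0$, all $i\in\mathbb Z$ and $x>0$ satisfy
\[
|g_i(x)|+|xg_i'(x)|\le2(|i|+1)!\,Q^{-\binom{|i|}2}.
\]
Hence $\Psi(x):=\kappa\sum_{i\in\mathbb Z}\lambda^{-i}g_i(x)$ and $x\Psi'(x)$ are uniformly bounded. By \eqref{eq:aj}, for all $\mu>0$ and $J\ge1$,
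\begin{equation}\label{eq:Psi}
\theta_Q(\mu)=(\mu/\lambda)^JQ^{\binom J2}\bigl(\Psi(\mu Q^J)+O((3/4)^J)\bigr).
\end{equation}

Now let $J$ be as in the lemma. With probability at least $e^{-1}a_J\mu^JQ^{\binom J2}$, the interval $(0,\mu Q^{J-1}]$ contains exactly $J$ points and they satisfy the first $J$ conditions. Independently, with probability bounded below, every interval $(\mu Q^{h-1},\mu Q^h]$ with $h\ge J$ contains a point. So $\Psi(\mu Q^J)$ is bounded below by a positive constant for large $J$.

The ratios of consecutive terms show that $(\mu/\lambda)^JQ^{\binom J2}$ is within a factor $\lambda$ of the minimum in (b). This gives the first estimate. The second follows by applying \eqref{eq:Psi} to $\alpha Q^i\mu$ with $J-i$ in place of $J$, since $\Psi(\alpha x)=\Psi(x)+O(|\ln\alpha|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
(a) Put $j:=t-s$, and run the search from $B$ in $B'$. The set $B'$ is determined by the times $T_1<\dots<T_j$ of the successful queries, and $T_h\le\beta k^{2(s-1)}k^{2(h-1)}$. The unit cubes $\prod_h(T_h-1,T_h)$ are disjoint and lie in a dilate of the region defining $a_j(k^2)$. So the number of sets $B'$ is at most
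\[
a_j(k^2)\,k^{j(j-1)}\bigl(\beta k^{2(s-1)}\bigr)^j=O(M_t/M_s).
\]

(b), (c) Let $\nu_sM_s$ be the number of clusters of size $s$. Given clusters of sizes $i+1$ and $j+1$, at most $\beta k^{2i+2j}$ of the $k^n$ translations make the second close to the first. So the number of close pairs is at most
\begin{equation}\label{eq:pairs}
\nu_{i+1}M_{i+1}\,\nu_{j+1}M_{j+1}\,\beta k^{2i+2j-n}=\lambda_k\nu_{i+1}\nu_{j+1}k^{-2ij}M_{i+j+2}.
\end{equation}
Considering the last merge gives $\nu_s\le\lambda_k\sum_{0<s'<s}\nu_{s'}\nu_{s-s'}$, with $\nu_1=1$. Comparison with the Catalan numbers yields $\nu_s\le6^s$.

Every cluster grows from a singleton or a junction. So (a) and \eqref{eq:pairs} give
\[
\nu_s=O\Bigl(1+\sum_{i\le s-3}\nu_{i+1}\sum_{1\le j\le i}6^{j+1}4^{-ij}\Bigr)=O\Bigl(1+\sum_{i\le s-3}4^{-i}\nu_{i+1}\Bigr).
\]
The discrete Gronwall inequality shows that $\nu_s=O(1)$. This is (b), and (c) follows from \eqref{eq:pairs}.

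(d) There are $\binom ndk^{n-d}$ projections of dimension $d$. By (b) applied in dimension $d\le2s-2$, each is the hull of $O_s(k^d(k-1)^{2s-2}k^{(s-1)(s-2)})$ clusters of size $s$. Summing over $d\le2s-3$ gives $O_s(M_s/n)$ non-tight clusters.

There are $k^n=M_1$ singletons and $\frac12k^n\binom n2(k-1)^2\sim\frac12\lambda_kM_2$ tight pairs. For $s\ge3$, the number of tight leafless clusters is
\[
\binom n{2s-2}k^{n-2s+2}I_{k,s}=(1+O_s(1/n))\,c_{k,s}M_s.
\]
These are junctions, so by (c) their number is $O(2^{-s}M_s)$. Letting $n\to\infty$ gives $c_{k,s}=O(2^{-s})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:euler}]
The statement is immediate if $|B^*|\le2$ or $B^*$ is leafless. Otherwise let $x$ be a leaf, and use induction on $|B^*|$. By tightness, $B^*-x$ is tight and $x$ is at distance exactly two from its hull. So there are two coordinates in which all vertices of $B^*-x$ agree and $x$ differs from them. Let $x'$ be obtained from $x$ by resetting these two coordinates to the common values.

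A cluster $D\subseteq B^*-x$ is close to $\{x\}$ if and only if $x'\in H(D)$. In that case $H(D+x)$ is $H(D)$ with the two coordinates freed. So $H(D+x)$ and $H(D)$ have the same distance to the hull of any subset of $B^*-x$. This has two consequences.

First, for a cluster $B\subseteq B^*-x$, we have $B\to B^*$ if and only if $B\to B^*-x$. By induction, these sets contribute $1$ to the sum.

Second, $x$ is a leaf of every cluster $B\subseteq B^*$ with $x\in B$ and $|B|\ge2$. Indeed, merge the singletons of $B-x$ for as long as possible. Attaching $x$ to one of the resulting parts makes it close to no other part, so there is only one part.

Thus the only sets containing $x$ that can contribute are $\{x\}$ and $\{x,x'\}$. We have $\{x\}\to B^*$ if and only if $\{x,x'\}\to B^*$, so their contributions cancel. When they do occur, $\{x'\}\to B^*-x$. By induction, all non-zero terms then have size at most two, which proves the last assertion.
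\end{proof}

\section{Proofs of auxiliary results for the lower threshold}\label{sec:auxlower}
We now prove Lemma~\ref{lem:closure}, in the notation of Section~\ref{sec:lower}.

\subsection{The closure operators}
Let $\mathbb K$ be the field of rational functions over $\mathbb Q$ in indeterminates $\xi_{\nu,l}$, where $\nu\in\N$ and $l\in[n+2]$. Let $P:=\mathbb K[x_1,\dots,x_{n+2}]$, and let $P_e$ be its space of forms of degree $e$. Put $y_\nu:=\sum_l\xi_{\nu,l}x_l$. An index $\nu$ is \emph{fresh} for $f\in P$ if no $\xi_{\nu,l}$ occurs in the coefficients of $f$. All but finitely many indices are fresh for a given $f$.

To each $v\in V$ we assign the line
\[
L_v(z):=\Bigl(\bigl(v_i(z+v_i+2ki)\bigr)_{i\in[n]},\ z,\ 1\Bigr).
\]
A form $f$ \emph{vanishes at $v$} if $f(L_v(z))$ is the zero polynomial in $z$. If $v$ and $w$ differ only in coordinate $i$, then $L_v(z)=L_w(z)$ at $z=-(v_i+w_i+2ki)$. For fixed $v$, these values of $z$ are distinct for distinct neighbours $w$. Hence a form of degree $m=r-1$ that vanishes at $r$ neighbours of $v$ also vanishes at $v$.

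Write $a^*:=\binom r2$. For $h\in[m]$, choose index sets $J_h^0\supset J_h^1\supset\dots\supset J_h^{a^*}$ with
\[
|J_h^a|=(a^*+1-a)\,r\,t_h,
\]
such that $J_1^0,\dots,J_m^0$ are pairwise disjoint. Let $\cF_a$ be the span of all products $y_{\nu_1}\cdots y_{\nu_m}$ with $\nu_h\in J_h^a$. Let $\cF_a(S)$ be the subspace of forms that vanish at every vertex of $S$, and define
\[
\cl_a(S):=\{v\in V:\text{ every }f\in\cF_a(S)\text{ vanishes at }v\}.
\]
These maps are monotone and idempotent. Part (a) of Lemma~\ref{lem:closure} follows from $\cF_{a+1}\subseteq\cF_a$, the previous paragraph, and the fact that a product of forms $y_\nu$ vanishes at no vertex.

Vanishing at a vertex imposes at most $r$ linear conditions, so
\begin{equation}\label{eq:codim}
\dim\cF_a(S)-\dim\cF_a(S\cup B)\le r|B|.
\end{equation}
Each term of an $a$-free sequence lowers the dimension by at least one. This proves part (b).

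\subsection{Forms with small support}
Fix $T\subseteq V$, and let $I$ be the homogeneous ideal spanned by the forms that vanish at all vertices of $T$. Automorphisms and derivations of $\mathbb K$ act on $P$ coefficientwise. They map $I$ into itself, because the lines have integer coefficients. For a finite set $D\subseteq\N$ put
\[
R(D):=(I\cap P_m)+\sum_{\nu\in D}y_\nu P_{m-1}.
\]
The next lemma concerns forms that lie in an ideal generated by general linear forms. Such forms are also studied in the theory of cores of point sets \cite{FPU}, but we need no results from it.

\begin{lem}\label{lem:support}
Suppose that $f\in R(D)$, where $D$ is a set of $\sigma\ge1$ indices that are fresh for $f$. Then $f$ vanishes at all but at most $2(n+2)^{2m-2}k^{6\sigma}$ vertices of $T$.
\end{lem}
\begin{proof}
Let $\mathfrak y$ be the ideal generated by $\{y_\nu:\nu\in D\}$. Suppose that $g\in I+\mathfrak y^e$ with $e\ge1$, and that the indices in $D$ are fresh for $g$. Write $g=g_0+\sum_{|\alpha|=e}y^\alpha g_\alpha$ with $g_0\in I$. The derivation
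\[
\partial:=\sum_{\nu\in D}y_\nu\,\frac{\partial}{\partial\xi_{\nu,l}}
\]
kills $g$, maps $I$ into $I$ and $P$ into $\mathfrak y$, and satisfies $\partial y^\alpha=e\,x_ly^\alpha$. Hence
\[
0=\partial g_0+e\,x_l(g-g_0)+\sum_\alpha y^\alpha\,\partial g_\alpha,
\]
and so $x_lg\in I+\mathfrak y^{e+1}$ for every $l$. By induction, $fP_e\subseteq I+\mathfrak y^{e+1}$ for all $e\ge0$. The image of $fP_e$ in $P/I$ therefore has dimension at most $\binom{\sigma+e}{e+1}(n+2)^{m-1}$.

Let $U$ be the set of vertices of $T$ at which $f$ does not vanish. We may assume that $U\ne\emptyset$, and we write $|U|=k^\ell$. Choose a positive integer $z$ with $f(L_v(z))\ne0$ for all $v\in U$. The points $L_v(z)$ are distinct, and each of their coordinates takes at most $k$ values.

Fix a monomial order on $x_1,\dots,x_n$, and consider the monomials that are not combinations of smaller ones as functions on these points. They form a basis of the functions on the points, are closed under division, and have all exponents at most $k-1$. If $x^\alpha$ is one of them, then
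\[
k^\ell\ge\prod_i(\alpha_i+1)\ge k^{|\alpha|/(k-1)}.
\]
As the last coordinate of each point is $1$, it follows that for $e:=\lfloor(k-1)\ell\rfloor$ the forms in $P_e$, and hence those in $fP_e$, induce all functions on the points.

Finally let $\zeta:=k^{-1/(2k-2)}$, so that $\zeta^{-1}\le\sqrt2$ and $1-\zeta\ge k^{-3}$. Then
\[
k^\ell(n+2)^{1-m}\le\binom{\sigma+e}{e+1}\le\zeta^{-e-1}(1-\zeta)^{-\sigma}\le\sqrt2\,k^{\ell/2+3\sigma},
\]
which rearranges to the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}(c)]
Take $T:=\cl_a(S\cup B)$ and $\sigma:=\sum_{h\le i}|J_h^a|=O(t_i)$. Permutations of $\N$ act on $\mathbb K$, and hence on $P$, by permuting the indices $\nu$. They preserve dimensions of subspaces, and a permutation $\pi$ maps $R(D)$ onto $R(\pi D)$. For $E\subseteq\N$ with $|E|\le\sigma$, define
\[
N(E):=\bigcap\{R(D):D\supseteq E,\ |D|=\sigma\}.
\]
This space increases with $E$, contains $R(E)$, and satisfies $\pi N(E)=N(\pi E)$. We claim that
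\begin{equation}\label{eq:fresh}
\text{if $g\in R(D)$, $D\supseteq E$, $|D|=\sigma$ and $D\setminus E$ is fresh for $g$, then $g\in N(E)$.}
\end{equation}
Indeed, $P_m$ is finite-dimensional, so $N(E)$ is the intersection of finitely many spaces $R(D')$. After applying a permutation that fixes $E$ pointwise, we may assume that all the sets $D'\setminus E$ are fresh for $g$. Each $D'$ is then the image of $D$ under a permutation that fixes $g$. This proves \eqref{eq:fresh}.

The space $\cF_{a+1}(S)$ has a basis over the infinite subfield generated by the $\xi_{\nu,l}$ with $\nu\in\bigcup_hJ_h^{a+1}$. So we can choose $f\in\cF_{a+1}(S)$, with coefficients in this subfield, that vanishes at no vertex outside $\cl_{a+1}(S)$. If $f\in N(\emptyset)$, then Lemma~\ref{lem:support} gives
\[
|T\setminus\cl_{a+1}(S)|\le2(n+2)^{2m-2}k^{6\sigma}=k^{O(t_i)},
\]
as required. We suppose that $f\notin N(\emptyset)$ and derive a contradiction.

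Choose a maximal set $E\subseteq\bigcup_{h\le i}J_h^{a+1}$ with $f\notin N(E)$. For each $h\le i$ we have $f\in R(J_h^{a+1})\subseteq N(J_h^{a+1})$, so there is some $\nu_h\in J_h^{a+1}\setminus E$. By maximality, $f\in N(E+\nu_h)$.

Put $J'_h:=J_h^a\setminus J_h^{a+1}$. This set has $rt_h$ elements, all fresh for $f$. For $\eta\in J'_1\times\dots\times J'_i$, let $f_\eta$ be the image of $f$ under the permutation that swaps $\nu_h$ and $\eta_h$ for each $h\le i$. Then
\[
f_\eta\in\cF_a(S),\qquad f_\eta\notin N(E),\qquad f_\eta\in N(E+\eta_h)\ \text{ for all }h\le i.
\]
Given $\eta$, choose a set $D$ of $\sigma$ indices that contains $E$ and every $J'_h-\eta_h$, such that $D\setminus E$ is fresh for $f_\eta$. By \eqref{eq:fresh}, $f_\eta\notin R(D)$. On the other hand, if $\eta'\ne\eta$, then $\eta'_h\in D$ for some $h$, so $f_{\eta'}\in N(E+\eta'_h)\subseteq R(D)$.

Since $R(D)\supseteq I\cap P_m$, the $r^is_i$ forms $f_\eta\in\cF_a(S)$ are linearly independent modulo $I$. But $\cF_a(S\cup B)\subseteq I$ by the definition of $T$. So \eqref{eq:codim} gives $r^is_i\le r|B|<rs_i$, a contradiction.
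\end{proof}

\section{Concluding discussion}\label{sec:disc}
For $r=2$, Theorem~\ref{thm:poisson} gives the limiting percolation probability along every sequence of Hamming graphs with $n\to\infty$. For $r\ge3$ we determine only the order of $\log_kp_c$. The constants in Theorem~\ref{thm:allr} are far apart, and we have not been able to match them.

\begin{problem}
For fixed $r\ge3$, does $-n^{-1/2^{r-1}}\log_kp_c(\square_{i=1}^nK_k,r)$ converge as $n\to\infty$? If so, is the limit independent of $k$, as it is for $r=2$?
\end{problem}

The Gumbel law in Theorem~\ref{thm:window} reflects the fact that a critical droplet uses $(1+o(1))\sqrt n$ initially infected vertices. The fingerprints in Section~\ref{sec:lower} suggest an analogous statement for larger $r$.

\begin{problem}
For fixed $r\ge3$, does the critical window have width $\Theta(n^{-1+1/2^{r-1}}p_c)$, and does a Gumbel law hold inside it?
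\end{problem}

\end{document}
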